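\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\newcommand{\bk}{\bar\kappa}

\begin{document}

\title{\textbf{Asymptotic Properties of the Likelihood Ratio Test for Regime Switching with Unrestricted Transition Probabilities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The existing distribution theory for the likelihood ratio test of one regime against two restricts the transition probabilities of the regime. Without such restrictions the statistic is known to diverge, but its rate of divergence and the power of the test have been unknown. This paper determines both for the Gaussian model with a $d$-dimensional switching mean and an unknown covariance matrix. Under the null hypothesis, the statistic divided by $\log\log n$ converges in probability to $d+2$. Uniformly over all two-regime alternatives in the model, the test is asymptotically at least as powerful as the best test of level $(\log n)^{-c}$ that knows the alternative, for every $c>1+d/2$. No test has this property for any $c<1+d/2$. The constant is produced by regimes that are rare, faint, and long-lasting at the same time.
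\end{abstract}

Keywords: adaptive testing; hidden Markov model; likelihood ratio test; Markov regime switching; number of regimes

JEL classification numbers: C12, C22, C32

\section{Introduction}

Applications of the Markov regime switching model of Hamilton (1989) begin with the question of whether the data contain a second regime at all. The basic form of the question concerns the model
\begin{equation}\label{model}
Y_t=\mu+\Sigma^{1/2}(\delta X_t+\ve_t),\qquad t=1,\ldots,n,
\end{equation}
where $Y_t\in\mathbb{R}^d$, the $\ve_t$ are independent standard normal vectors, and $X_t\in\{0,1\}$ is an unobserved Markov chain that moves from 0 to 1 with probability $p$ and from 1 to 0 with probability $q$. Let $LR_n$ be the likelihood ratio test statistic (LRTS) for the hypothesis that the $Y_t$ are i.i.d.\ normal.

For estimation with a known number of regimes, small transition probabilities are no longer an obstacle. Douc et al.\ (2004) prove asymptotic normality of the maximum likelihood estimator under a positive lower bound on them, and Kasahara and Shimotsu (2019) allow some of them to be zero. The theory of testing has not reached this stage. Following Hansen (1992) and Garcia (1998), Cho and White (2007) study a quasi-likelihood that treats the regimes as independent, and Carrasco et al.\ (2014) construct tests that are optimal against a class of local alternatives. Qu and Zhuo (2021) and Kasahara and Shimotsu (2018) obtain the limit distribution of the LRTS, but only after restricting the transition probabilities.

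The reason for the restriction is a result of Gassiat and Keribin (2000), the work closest to ours. They show that the unrestricted LRTS tends to infinity under the null hypothesis even when both regime-specific densities are known. Coding inequalities give upper bounds of order $\log n$ in related models (Gassiat and Boucheron, 2003; Chambaz et al., 2009). To our knowledge, the exact rate has not been found. It has also been unclear whether the divergence is a defect of the likelihood ratio or a cost that every test must bear. The answer matters because bounding $p$ and $q$ away from zero removes alternatives that motivate regime switching in the first place.

\begin{example}[Rare episodes]
Let $p\to0$ with $q$ fixed. The second regime is a short and infrequent crisis. When $p+q=1$, (\ref{model}) is a sparse normal mixture.
\end{example}

\begin{example}[Structural change]
Let $p$ and $q$ be of order $1/n$. The mean shifts a few times at unknown dates.
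\end{example}

\begin{example}[Rare, faint, and long episodes]\label{ex3}
Let $p\ll q\ll1$ and let $|\delta|^2$ be of order $q$. One observation says almost nothing about the regime, and a typical episode carries a bounded amount of evidence.
\end{example}

This paper lets $(p,q)$ range over the whole unit square, with $\mu$ and $\Sigma$ free and $|\delta|$ bounded by an arbitrary constant. Proposition \ref{prop_null} shows that, under the null hypothesis,
\[
LR_n/\log\log n\to_p d+2 .
\]
The limit equals the number of parameters that the second regime adds. Proposition \ref{prop_power} shows that the divergence is exactly the price of not knowing the alternative. Uniformly over the parameter space, the likelihood ratio test matches the power envelope at level $(\log n)^{-c}$ for every $c>1+d/2$, and no test does so for any $c<1+d/2$. The null distribution of $LR_n$ is free of nuisance parameters, so exact critical values can be simulated. Dufour and Luger (2017) use simulated critical values for moment-based tests of regime switching.

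Iterated logarithms are familiar from two neighboring problems. In univariate normal mixtures with an unbounded mean, the LRTS grows like $\log\log n$ (Hartigan, 1985; Liu and Shao, 2004). With a single change point it grows like $2\log\log n$ (Darling and Erd\H{o}s, 1956; Horv\'ath, 1993). The mechanism here is different and comes from Example \ref{ex3}. When the second regime is rare, its posterior odds follow approximately a linear recursion with random coefficients, whose tail index in the sense of Kesten (1973) is close to $1+2q/|\delta|^2$. As this index falls to 2, the information comes from longer and longer stretches of data, and the likelihood resolves $\delta$ to a relative precision of about $(\log n)^{-1/2}$. This happens on each of about $\log n$ scales of $|\delta|$, which gives $(\log n)^{1+d/2}$ nearly orthogonal alternatives. The main work is to show that the rest of the parameter space, including the part where the tail index is below 2, contains no more than that.

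Our results are first-order: we do not obtain a limit law for the centered statistic. They do not cover autoregressive terms, switching variances, or a null hypothesis with several regimes.

Section 2 sets up the model and divides the parameter space. Section 3 bounds the filter and its derivatives. Section 4 gives the behavior of the LRTS under the null hypothesis, and Section 5 gives its power. Proofs are in Appendix A and auxiliary results in Appendix B.

\section{Model and assumptions}

We write $|\cdot|$ for the Euclidean norm of a vector or matrix, $\delta^2$ for $|\delta|^2$, $\|\cdot\|_k$ for an $L^k$ norm, and $\EE[Z;A]$ for the expectation of $Z$ over the event $A$. Fix $\epsilon\in(0,1/100)$ and put
\[
L:=\log n,\qquad T:=L^{\epsilon}.
\]
Generic positive constants $C$ and $c$ do not depend on $n$, $t$, or the parameter value. A constant in an exponent, as in $T^C$ or $L^C$, does not depend on $\epsilon$ either. The relation $a\asymp b$ means $cb\le a\le Cb$. A quantity is $O(L^{-\infty})$ if it is $O(L^{-k})$ for every $k$, and $O(n^{-\infty})$ is defined likewise. Inequalities are asserted for all large $n$.

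\begin{assumption}\label{a1}
(a) $\{Y_t\}$ follows (\ref{model}) with $\ve_t$ i.i.d.\ $N(0,I_d)$. (b) $\{X_t\}$ is a stationary Markov chain independent of $\{\ve_t\}$.
\end{assumption}

\begin{assumption}\label{a2}
The parameter $\vt=(\theta,\delta,p,q)$, with $\theta=(\mu,\Sigma)$, ranges over the set $\Theta$ on which $\mu\in\mathbb{R}^d$, $\Sigma$ is positive definite, $|\delta|\le\bar\delta$, and $(p,q)\in[0,1]^2\setminus\{(0,0)\}$. Here $\bar\delta\in(0,\infty)$ is fixed.
\end{assumption}

Both assumptions are maintained throughout. The bound on $|\delta|$ rules out the divergence found by Hartigan (1985). Define
\[
\lambda:=p+q,\qquad \rho:=1-\lambda,\qquad \tau:=1-\rho^2,\qquad \beta:=p/\lambda ,
\]
so that $\beta=\Pr(X_t=1)$ and $\rho$ is the autocorrelation of $X_t$. Let $\PP_\vt$ be the law under (\ref{model}), let $\PP^0_\theta$ be the law of an i.i.d.\ $N(\mu,\Sigma)$ sample, and let $\PP_*:=\PP^0_{\theta^*}$ with $\theta^*:=(0,I)$. Let $\ell_n(\vt)$ and $\ell^0_n(\theta)$ be the log-densities of $(Y_1,\ldots,Y_n)$ under $\PP_\vt$ and $\PP^0_\theta$ with respect to $\PP_*$. Then
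\[
LR_n:=2\Big(\sup_{\vt\in\Theta}\ell_n(\vt)-\hat\ell^0_n\Big),\qquad \hat\ell_n^0:=\sup_\theta\ell_n^0(\theta).
\]
An invertible affine map of the data changes $\theta$ and applies an orthogonal matrix to $\delta$, so it leaves $LR_n$ unchanged. Hence $LR_n$ has the same distribution under every $\PP_\theta^0$.

Let $\FF_t:=\sigma(Y_1,\ldots,Y_t)$, $e_t:=\Sigma^{-1/2}(Y_t-\mu)$, and $g_t:=\delta'e_t-\delta^2/2$. The probabilities $\pi_t:=\PP_\vt(X_t=1|\FF_{t-1})$ and $\pi_t^+:=\PP_\vt(X_t=1|\FF_t)$ satisfy $\pi_1=\beta$ and
\begin{equation}\label{filter}
\pi_t^+=\frac{\pi_te^{g_t}}{1-\pi_t+\pi_te^{g_t}},\qquad \pi_{t+1}=p+\rho\pi_t^+,\qquad
\ell_n(\vt)=\ell^0_n(\theta)+\sum_{t=1}^n\log(1-\pi_t+\pi_te^{g_t}).
\end{equation}
Put $U_t:=\pi_t-\beta$, $\Delta_t:=\pi_t^+-\pi_t$, and $\omega_t:=\pi_t(1-\pi_t)$. Let $f_0$ and $f_1$ be the regime-specific densities. Under $\PP_\vt$, $\Delta_t$ is a martingale difference with
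\begin{equation}\label{condvar}
\EE_\vt[\Delta_t^2|\FF_{t-1}]=\omega_t^2\int\frac{(f_1-f_0)^2}{(1-\pi_t)f_0+\pi_tf_1}\asymp\delta^2\omega_t^2 ,
\end{equation}
and the integral equals $\delta^2(1+O(|\delta|))$. Let $Q$ be the sum of the conditional variances in (\ref{condvar}) over $t\le n$. Summing $U_{t+1}=\rho(U_t+\Delta_t)$ and its square gives
\begin{equation}\label{ident}
\lambda\sum_tU_t+U_{n+1}=\rho M_1,\qquad \tau\sum_tU_t^2+U_{n+1}^2=\rho^2(Q+M_2),
\end{equation}
with the $\PP_\vt$-martingales $M_1:=\sum_t\Delta_t$ and $M_2:=\sum_t(\Delta_t^2+2U_t\Delta_t)-Q$.

Let $\bar Y$ and $S$ be the sample mean and covariance matrix. For a large constant $C_0$, let $\GG$ be the event that
\[
|\bar Y|+|S-I|\le\frac{T}{\sqrt n}\quad\text{and}\quad\Big|\sum_{t\in J}Y_t\Big|^2\le C_0|J|\Big(\log\frac n{|J|}+T\Big)\ \text{ for every interval }J\subset\{1,\ldots,n\}.
\]

\begin{lemma}\label{lem_reduce}
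$\PP_*(\GG)\to1$. There is a compact set $\mathcal K$ of values of $\theta$ such that, on $\GG$, restricting $\vt$ to $\theta\in\mathcal K$ and $p\le q\le1-n^{-2}$ lowers $LR_n$ by $o(1)$.
\end{lemma}

We divide this restricted parameter space into three parts:
\begin{align*}
\Theta_1&:\quad \min\{np,n\tau\}\le T^{50}\ \text{ or }\ \delta^2\ge\lambda L^2;\\
\Theta_2&:\quad \text{the points outside $\Theta_1$ with }\delta^2\le\tau/T^2;\\
\Theta_3&:\quad \text{the remaining points.}
\end{align*}
In $\Theta_1$ the path of the regime is almost deterministic, or each episode is visible by itself. In $\Theta_2$ the filter is almost linear. In $\Theta_3$ neither simplification is available.

\section{Bounds on the filter}

This section deals with a slight enlargement $\Theta_3^+$ of $\Theta_3$. It consists of the $\vt$ such that $\theta$ lies in a fixed compact neighborhood of $\mathcal K$, $|\delta|\le2\bar\delta$, $p,q<1$, and
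\[
p\le2q,\qquad \min\{np,n\tau\}\ge T^{49},\qquad \tau/(2T^2)\le\delta^2\le2\lambda L^2 .
\]
A parameter value contributes to the LRTS only on samples for which $\ell_n(\vt)>0$. We therefore work with the measure $d\nu_\vt:=\min\{1,e^{\ell_n(\vt)}\}d\PP_*$, which is bounded above by both $\PP_*$ and $\PP_\vt$. Define
\[
R:=n|\theta-\theta^*|^2,\qquad \Gamma:=R+n\delta^2\beta^2+\delta^2\sum_t\pi_t^2 .
\]

\begin{lemma}\label{lem_gamma}
Uniformly in $\vt\in\Theta_3^+$, $\nu_\vt(\Gamma>T^9)=O(L^{-\infty})$ and $\nu_\vt(\Gamma>L^6)=O(n^{-\infty})$.
\end{lemma}

Let $a_0$ be the small constant of Lemma \ref{lem_score}(c) in Appendix B, and let
\[
\Theta_K:=\{\vt\in\Theta_3^+:\ \beta\le1/3,\ 1-q\ge a_0/2,\ p\le n^{-1/4}\}.
\]
On $\Theta_K$ define $\tp:=p/(1-p)$, $\tq:=q/(1-q)$, and
\[
b:=\log\frac{1-p}{1-q},\qquad \kappa:=1+\frac{2b}{\delta^2},\qquad \bk:=\min\{\kappa,2\},\qquad \gamma:=\log\frac{\tp}{\delta^2},\qquad K:=n\delta^2e^{\bk\gamma}.
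\]
On this set $\rho>0$, $b\asymp q\asymp\tq\asymp\lambda\asymp\tau$, and $cL^{-2}\le\kappa-1\le CT^2$. The numbers $\beta$, $p/q$, and $e^\gamma$ agree up to factors $L^{\pm C}$. By (\ref{filter}), the odds $o_t:=\pi_t/(1-\pi_t)$ satisfy
\begin{equation}\label{odds}
o_1=\frac pq,\qquad o_{t+1}=\frac{\tp+y_t}{1+\tq y_t},\qquad y_t:=e^{\chi_t}o_t,\qquad \chi_t:=\delta'e_t-\frac{\kappa\delta^2}{2}.
\end{equation}
Because $\EE^0_\theta e^{\kappa\chi_t}=1$, $\kappa$ is the tail index mentioned in the introduction. The next two lemmas show that $K$ measures the strength of the signal up to powers of $L$.

\begin{lemma}\label{lem_K}
Uniformly in $\vt\in\Theta_K$ with $K>L^{20}$, the total mass of $\nu_\vt$ is $O(n^{-\infty})$.
\end{lemma}

A direct bound on the derivatives of the filter loses a power of $L$ in each direction, which is too much for our purpose. We avoid the loss by replacing $(\delta,p,q)$ with $(u,\kappa,\log K)$, where $u:=\kappa\delta$. With $\sigma:=\min\{1,\ \kappa-1,\ |\kappa-2|+1/L\}$, we call
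\begin{equation}\label{frame}
\frac{\partial}{\partial\log K},\qquad \frac{|u|}{\sqrt L}\frac{\partial}{\partial u_i}\quad(i=1,\ldots,d),\qquad \kappa\sigma\frac{\partial}{\partial\kappa}
\end{equation}
the \emph{normalized derivatives}. They are defined for $\kappa\neq2$.

\begin{lemma}\label{lem_deriv}
Let $\vt\in\Theta_K$, and let $\partial$ be a directional derivative with $\theta$ held fixed.

(a) If $R\le L^6$ and $|\partial\delta|/|\delta|+|\partial\log\tp|+|\partial\log\tq|\le L^2$, then $|\partial\pi_t|\le L^C(\pi_t+\beta)$ on $\GG$. The normalized derivatives satisfy the condition on $\partial$, with $|\partial\delta|\le|\delta|$.

(b) If $R\le T^{10}$, then $\EE_*[\pi_t^2;\GG]\le L^C\beta^{\bk}$, and each normalized derivative satisfies
\[
|\partial\pi_t|\le CT^2\pi_t+\varrho_t\ \text{ on }\GG,\qquad\text{where }\ \EE_*[\varrho_t^2;\GG]\le L^Ce^{-cT}\beta^{\bk}.
\]
\end{lemma}

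Part (b) determines the constant in our results. Apart from powers of $T$, the likelihood is stable over unit steps in the directions (\ref{frame}). Covering the range of $u$ takes $O(L^{1+d/2})$ such steps, whereas the ranges of $\kappa$ and of the relevant values of $\log K$ take only $O(\log L)$ steps each.

\section{Asymptotic behavior of the LRTS under the null hypothesis}

\subsection{Lower bound}

The next lemma constructs alternatives that can each be detected by someone who knows the parameter, although their average cannot be told apart from the null distribution. Its proof uses the truncated second moment method of minimax testing (Ingster and Suslina, 2003).

\begin{lemma}\label{lem_lower}
Let $0<c_0<1+d/2-d\epsilon$. There are finite sets $\mathcal A_n\subset\Theta$ such that (a) under $\PP_\vt$, uniformly in $\vt\in\mathcal A_n$, $\ell_n(\vt)=c_0\log L+O_p(\sqrt{\log L})$ and $\hat\ell_n^0=O_p(1)$; (b) the total variation distance between the laws of the sample under $\PP_*$ and under $|\mathcal A_n|^{-1}\sum_{\vt\in\mathcal A_n}\PP_\vt$ tends to zero.
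\end{lemma}

\subsection{Upper bound}

On $\Theta_1$ we maximize separately for each path of the regime, in the manner of Shtarkov (1987).

\begin{lemma}\label{lem_1}
With $\PP_*$-probability tending to one, $\sup_{\Theta_1}\ell_n-\hat\ell_n^0\le(1+d/2)\log L+C\log T$.
\end{lemma}

On $\Theta_2$ the log-likelihood has a quadratic upper bound. Its ingredients are a weighted sum of autocovariances and polynomials of degree at most four. They also appear, for restricted transition probabilities, in Carrasco et al.\ (2014) and Kasahara and Shimotsu (2018).

\begin{lemma}\label{lem_2}
With $\PP_*$-probability tending to one, $\sup_{\Theta_2}\ell_n-\hat\ell_n^0\le\log L+C\log T$.
\end{lemma}

On $\Theta_3$ we combine Section 3 with a maximal inequality in which the moments of the score may be computed under the alternative.

\begin{lemma}\label{lem_3}
With $\PP_*$-probability tending to one, $\sup_{\Theta_3}\ell_n-\hat\ell_n^0\le(1+d/2)\log L+C\log T$.
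\end{lemma}

In Lemmas \ref{lem_1}--\ref{lem_3}, $C$ does not depend on $\epsilon$. Since $\log T=\epsilon\log L$, we obtain the first main result.

\begin{proposition}\label{prop_null}
Under Assumptions \ref{a1} and \ref{a2} and under any $\PP_\theta^0$, $LR_n/\log\log n\to_pd+2$.
\end{proposition}

\begin{corollary}
Consider the rule that selects two regimes when $LR_n>a(d+2)\log\log n$. If there is one regime, the probability of selecting two tends to zero when $a>1$ and to one when $a<1$.
\end{corollary}

Thus Akaike's criterion selects a spurious regime with probability tending to one. The criterion of Hannan and Quinn (1979), which has $a=2$, does so with probability tending to zero.

\section{Optimality of the likelihood ratio test}

A test has level $a$ if it rejects with probability at most $a$ under every $\PP_\theta^0$. Let $\Pi_n(\vt,a)$ be the power envelope, that is, the supremum of the power at $\vt$ over all tests of level $a$. Fix $\alpha\in(0,1)$, and let $\varphi_n$ be the test that rejects when $LR_n$ exceeds the $1-\alpha$ quantile of its null distribution.

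\begin{proposition}\label{prop_power}
Let Assumptions \ref{a1} and \ref{a2} hold.

(a) If $c_1>1+d/2$, then $\displaystyle\liminf_{n\to\infty}\ \inf_{\vt\in\Theta}\big[\EE_\vt\varphi_n-\Pi_n(\vt,(\log n)^{-c_1})\big]\ge0$.

(b) If $0<c_1<1+d/2$, then for any tests $\psi_n$ of level $\alpha$ there are $\vt_n\in\Theta$ such that $\Pi_n(\vt_n,(\log n)^{-c_1})\to1$ and $\limsup_n\EE_{\vt_n}\psi_n\le\alpha$.
\end{proposition}

In terms of evidence, not knowing $(\delta,p,q)$ costs $(1+d/2)\log\log n$ units of log-likelihood, and the likelihood ratio test pays no more than this. Part (a) covers all three examples and every case between them without a tuning parameter for $(p,q)$. An unavoidable cost of order $\log\log n$ was found in adaptive nonparametric testing by Spokoiny (1996).

\begin{appendices}
\section{Proofs}

The standard inequalities used below are stated at the start of Appendix B. For a path $x\in\{0,1\}^n$, let $N_i$ be the time it spends in regime $i$ and $k_i$ its number of runs in regime $i$. Its probability is
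\begin{equation}\label{path}
P_{p,q}(x)=p^{k_1}q^{k_0}(1-p)^{N_0-k_0}(1-q)^{N_1-k_1}/(p+q).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem_reduce}]
The first condition in $\GG$ follows from Chebyshev's inequality. Every interval with length in $[2^j,2^{j+1})$ lies in one of $O(n2^{-j})$ fixed intervals of length at most $2^{j+2}$. By L\'evy's maximal inequality, for large $C_0$ the second condition fails at these lengths with probability at most $C(n2^{-j})^{-1}e^{-2T}$. The sum over $j$ is $O(e^{-2T})$.

Relabeling the regimes gives $p\le q$. By (\ref{path}), capping $p$ and $q$ at $1-n^{-2}$ multiplies each path probability by at least $(1-n^{-2})^n$. Finally, $|e_t-\delta x_t|^2\ge|e_t|^2/2-\bar\delta^2$ gives $\ell_n(\vt)\le\ell_n^0(\mu,2\Sigma)+Cn$. On $\GG$ the right side is negative for $\theta$ outside a fixed compact set.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_gamma}]
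Let $\phi$ be the $N(0,I)$ density, $h_t^2:=1-\int\{\phi\,[(1-\pi_t)f_0+\pi_tf_1]\}^{1/2}$, and $H:=\sum_th_t^2$. Successive conditioning gives $\EE_*e^{\ell_n/2+H}\le1$. Since $d\nu_\vt\le e^{\ell_n/2}d\PP_*$, we have $\nu_\vt(H>y)\le e^{-y}$.

By the Cauchy--Schwarz inequality, the moments of order at most four of $(1-\pi_t)f_0+\pi_tf_1$ are within $Ch_t$ of those of $\phi$, and hence so are the cumulants. With $\tilde\delta:=\Sigma^{1/2}\delta$, these cumulants are
\[
\mu+\pi_t\tilde\delta,\qquad \Sigma+\omega_t\tilde\delta\tilde\delta',\qquad \omega_t(1-2\pi_t)\tilde\delta^{\otimes3},\qquad \omega_t(1-6\omega_t)\tilde\delta^{\otimes4}.
\]
Because $|1-2\pi_t|+|1-6\omega_t|\ge c$, we obtain, with $\bar U:=n^{-1}\sum_tU_t$,
\begin{equation}\label{hell}
\delta^2\sum_t(U_t-\bar U)^2\le CH,\qquad |\delta|^8\sum_t\omega_t^2\le CH,\qquad R\le C\Big(H+\delta^2\sum_t\pi_t^2\Big).
\end{equation}

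For $v\in\{T,L\}$, let $E_v$ be the event that $H\le v^2$ and $|M_i|\le v(\sqrt Q+v)$ for $i=1,2$. Each $M_i$ has increments bounded by 3 and predictable variation at most $9Q$. Freedman's inequality, applied on dyadic ranges of $Q\le n$, gives $\nu_\vt(E_v^c)\le CLe^{-cv^2}$. It remains to bound $\Gamma$ on $E_v$. First,
\begin{equation}\label{Qbound}
Q\le C\Big(\tau\sum_tU_t^2+T^6v^2\Big).
\end{equation}
For $|\rho|\ge1/2$ this follows from the second identity in (\ref{ident}). For $|\rho|<1/2$ we have $\delta^2\ge c/T^2$, and it follows from (\ref{condvar}) and (\ref{hell}). The first identity in (\ref{ident}), (\ref{Qbound}), and $\tau\le2\lambda$ give
\[
n\bar U^2\le\frac{C(v^2Q+v^4)}{n\lambda^2}\le\frac{Cv^2}{n\lambda}\sum_tU_t^2+\frac{CT^6v^4}{n\lambda^2}.
\]
Put $\iota:=\delta^2/(n\lambda^2)=n\delta^2\beta^2/(np)^2$. If $n\lambda\ge v^3$, the last display and (\ref{hell}) yield $\delta^2\sum_tU_t^2\le C(v^2+T^6v^4\iota)$. Since $\beta\le2/3$, we have $\beta^2\le C(U_t^2+\omega_t^2)$ for each $t$, so $n\delta^2\beta^2\le C(\delta^2\sum_tU_t^2+Q)$. Using (\ref{Qbound}), $\tau\le2T^2\delta^2$, and the last bound in (\ref{hell}), we conclude that
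\[
\Gamma\le C(T^6v^2+T^8v^4\iota)\qquad\text{if }n\lambda\ge v^3 .
\]
For $v=T$ the condition holds and $\iota\le\Gamma T^{-98}$, so $\Gamma\le CT^8$. For $v=L$ and $n\lambda\ge L^3$ we have $\iota\le1$, so $\Gamma\le L^6$. For $v=L$ and $n\lambda<L^3$ we have $n\delta^2\le2L^5$, and (\ref{hell}) gives $\Gamma\le CL^5$ directly.
\end{proof}

In the next two proofs, $W_{s,t}:=\sum_{i=s}^{t-1}\chi_i$ for $s\le t$.

\begin{proof}[Proof of Lemma \ref{lem_K}]
By Lemma \ref{lem_gamma} it suffices to show that $\PP_\vt(\Gamma\le L^6)=O(n^{-\infty})$. If $\kappa\ge2$, then $K=n\tp^2/\delta^2\le CT^4n\delta^2\beta^2$, so $\Gamma>L^6$ always.

Let $\kappa<2$, so that $\tp\le\tq\le C\delta^2$. Put
\[
h:=L^{-3},\qquad a:=\max\{1,-\gamma\}\le CL,\qquad j:=\lceil2a/(\kappa\delta^2)\rceil,\qquad m:=\lceil h/\delta^2\rceil\le j .
\]
Under $\PP_\vt$ we have $\chi_t\ge\chi_t^-:=\delta'\ve_t-\kappa\delta^2/2$. Outside an event of probability $O(n^{-\infty})$, $|\sum_{t\in J}\ve_t|\le L\sqrt{|J|}$ for all intervals $J$. Then every sum of fewer than $m$ consecutive $\chi^-_t$ lies in $[-1,1]$, and we assume this below.

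Divide the sample into blocks of length $\lceil L^2/\delta^2\rceil$. Since $K\le Cn\delta^2$, there are at least $cn\delta^2/L^2$ of them. Call the block starting at $s$ successful if $\sum_{t=s+1}^{s+j}\chi^-_t\ge a$. These events are independent. Each has probability at least $\Pr(N(0,1)\ge\kappa|\delta|\sqrt j)\ge ce^{-\kappa a}/L\ge ce^{\kappa\gamma}/L$. By Chernoff's bound, at least $cK/L^3\ge cL^{17}$ blocks are successful, except with probability $O(n^{-\infty})$.

The map in (\ref{odds}) is increasing in $y_t$, so
\begin{equation}\label{lowodds}
o_{t+1}\ge\frac{\tp+\min\{y_t,h\}}{1+\tq h},\qquad\text{and}\qquad(1+\tq h)^{j+m+1}\le2 .
\end{equation}
In a successful block, either $y_t\ge h$ for some $t\in[s,s+j]$, in which case $o_{t+1}\ge h/2$, or
\[
o_{s+j+1}\ge\frac{\tp}2\sum_{i=s+1}^{s+m}e^{W_{i,s+j+1}}\ge\frac{\tp\,m\,e^{a-1}}2\ge\frac h{2e}.
\]
Once $o_t\ge h/(2e)$, (\ref{lowodds}) keeps the odds above $ch$ at times $t,\ldots,t+m-1$. The block therefore adds at least $c\delta^2mh^2\ge cL^{-9}$ to $\Gamma$. Hence $\Gamma\ge cL^8$.
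\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_deriv}]
We work on $\GG$. A pair $s\le t$ is called a window. We write $l:=\delta^2(t-s)$ for its scaled length and $S_{s,t}:=\sum_{i=s}^{t-1}e_i$.

\emph{Step 1: long windows.} The definition of $\GG$ and $n|\mu|^2\le R$ give
\[
|S_{s,t}|^2\le C(t-s)\Big(\log\frac n{t-s}+R+T\Big).
\]
In particular, $|\delta||S_{s,t}|\le CL^3\sqrt l$. Let $D:=C_1(\log(n\delta^2)+R+T)$, and call a window long if $l>D$ and short otherwise. For a large constant $C_1\ge8$, every long window has $W_{s,t}\le-l/4$.

\emph{Step 2: one-step weights.} Define
\[
w_t:=\frac{y_t}{\tp+y_t},\qquad z_t:=\frac{\tq y_t}{1+\tq y_t},\qquad c_t:=w_t-z_t .
\]
Since $\rho>0$, we have $c_t\in[0,1]$. We claim that
\begin{equation}\label{hazard}
1-c_t=(1-w_t)+z_t\le CL^7\delta^2 .
\end{equation}
Let $B:=\lfloor1/(L^7\delta^2)\rfloor$. The claim is trivial if $B\le1$. Otherwise $B\tp\le B\tq\le1$, and $|W_{s,t}|\le1$ whenever $t-s\le B$. By (\ref{odds}), $(1,o_t)'$ is proportional to $M(1,o_s)'$, where $M=(M_{ab})_{a,b\in\{0,1\}}$ is the product over $i=s,\ldots,t-1$ of the matrices
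\[
\begin{pmatrix}1&\tq e^{\chi_i}\\ \tp&e^{\chi_i}\end{pmatrix}.
\]
Expanding the product over paths shows that, for $j=t-s\le B$,
\[
M_{00}\asymp M_{11}\asymp1,\qquad M_{10}\asymp j\tp,\qquad M_{01}\asymp j\tq .
\]
For $t>B$, take $j=B$. Then $o_t$ lies between $M_{10}/M_{00}$ and $M_{11}/M_{01}$. For $t\le B$, take $s=1$, which gives $o_t\asymp p/q$. In both cases $cB\tp\le o_t\le C/(B\tq)$. Since $|\chi_t|\le1$, (\ref{hazard}) follows.

\emph{Step 3: a formula for the derivative.} Let $\xi_t:=\log o_t$. Differentiating (\ref{odds}) gives
\begin{equation}\label{drec}
\partial\xi_{t+1}=(1-w_t)\,\partial\log\tp-z_t\,\partial\log\tq+c_t(\partial\chi_t+\partial\xi_t).
\end{equation}
Let $G_{s,t}:=\prod_{i=s}^{t-1}c_i$, $G_{0,t}:=0$, and $m_{s,t}:=G_{s,t}-G_{s-1,t}$. The $m_{s,t}$, $1\le s\le t$, are nonnegative and sum to one. Iterating (\ref{drec}) and summing by parts,
\begin{equation}\label{dbound}
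|\partial\xi_t|\le|\partial\xi_1|+|\partial\log\tp|+|\partial\log\tq|+\sum_{s=1}^tm_{s,t}|\partial W_{s,t}| .
\end{equation}
Put $\varpi_1:=1$ and $\varpi_s:=\delta^2$ for $s\ge2$. By (\ref{hazard}), $m_{s,t}\le L^C\varpi_sG_{s,t}$. From $o_{t+1}c_t\le e^{\chi_t}o_t$ and $o_{t+1}\le\tp+e^{\chi_t}o_t$ we get
\begin{equation}\label{dom}
o_tG_{s,t}\le e^{W_{s,t}}o_s\le L^C\beta\sum_{i\le s}\varpi_ie^{W_{i,t}} .
\end{equation}
By Step 1, the terms of (\ref{dom}) with $(i,t)$ long add up to at most $L^C\beta e^{-T}$, and
\begin{equation}\label{long}
\sum_{s:\,(s,t)\text{ long}}\varpi_s(1+l)\,o_tG_{s,t}\le L^C\beta e^{-T}.
\end{equation}
Under the condition in (a), $|\partial\xi_1|\le L^C$, $|\partial b|\le L^C\delta^2$, and $|\partial W_{s,t}|\le L^C(1+l)$. Since $\partial\pi_t=\omega_t\partial\xi_t$ and $D\le L^C$, the bound in (a) follows from (\ref{dbound}) and (\ref{long}).

In the new coordinates,
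\begin{equation}\label{coords}
\delta=\frac u\kappa,\qquad b=\frac{(\kappa-1)|u|^2}{2\kappa^2},\qquad \gamma=\frac{\log K-\log(n\delta^2)}{\bk},\qquad \chi_t=\frac{u'e_t-|u|^2/2}{\kappa}.
\end{equation}
Hence every normalized derivative has $|\partial\delta|\le|\delta|$ and $|\partial b|\le Cb$. From $1-q=e^{-b}(1-p)$ we get $\partial\log\tq=(\partial b+p\,\partial\log\tp)/q$. Therefore $\partial\log\tp$, $\partial\log\tq$, and $\partial\xi_1$ are $O(1)$, except for the $\kappa$-derivative when $\kappa<2$. In that case, since $\beta|\gamma|\le C\log L$,
\begin{equation}\label{special}
\partial\log\tp=-\sigma\gamma+O(1),\qquad \partial\log\tq=O(\log L),\qquad \partial\xi_1=-\sigma\gamma+O(\log L).
\end{equation}
As $|\gamma|\le CL$, this completes part (a).

\emph{Step 4: typical windows.} Now let $R\le T^{10}$, so that $D\le CL$. Call a short window typical if
\[
|S_{s,t}-\bk\delta(t-s)|\le T\sqrt{t-s}\qquad\text{and}\qquad(\kappa-\bk)l\le T .
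\]
Under $\PP_*$ the $e_t$ are i.i.d.\ normal, with mean and covariance within $CT^5/\sqrt n$ of $(0,I)$. Also $DT^5/\sqrt{n\delta^2}\to0$, because $n\delta^2\ge cT^{47}$. For a short window it follows that
\[
\EE_*e^{\bk W_{s,t}}=(1+o(1))e^{-\bk(\kappa-\bk)l/2}.
\]
Under the law tilted by $e^{\bk W_{s,t}}$, $S_{s,t}$ is normal with mean $\bk\delta(t-s)+o(\sqrt{t-s})$ and covariance $O(t-s)$. Thus
\[
\EE_*e^{\bk W_{s,t}}\le2,\qquad \EE_*[e^{\bk W_{s,t}};(s,t)\text{ not typical}]\le Ce^{-cT}.
\]
The variables $W_{i,s}$ and $S_{s,t}$ are independent, and the $\varpi_s$ of the short windows ending at $t$ sum to at most $CL$. Apply Minkowski's inequality in $L^{\bk}$ to (\ref{dom}), and use $a^2\le a^{\bk}$ for $a\in[0,1]$. This gives
\begin{equation}\label{atyp}
\EE_*[\pi_t^2;\GG]\le\EE_*[o_t^{\bk};\GG]\le L^C\beta^{\bk},\qquad
\EE_*\Big[\Big(\pi_t{\sum_s}'m_{s,t}\Big)^2;\GG\Big]\le L^Ce^{-cT}\beta^{\bk},
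\end{equation}
where $\sum'$ runs over the short windows that are not typical.

By (\ref{long}) and (\ref{atyp}), all terms in the sum in (\ref{dbound}) other than the typical ones can be placed in $\varrho_t$. Consider a typical window. The $\log K$-derivative of $W_{s,t}$ is zero. A $u$-derivative satisfies
\[
|\partial W_{s,t}|\le|\delta||S_{s,t}-u(t-s)|/\sqrt L\le(T\sqrt l+T)/\sqrt L\le CT .
\]
For $\kappa>2$, the $\kappa$-derivative satisfies $|\partial W_{s,t}|=\sigma|W_{s,t}|\le\sigma(T\sqrt l+C\kappa l)\le CT^2$, because $\sigma l\le(\kappa-2)l+l/L\le T+C$. This proves (b) in these cases.

\emph{Step 5: the $\kappa$-derivative for $\kappa<2$.} Here the terms in (\ref{dbound}) are large, and we need them to cancel. Define $\zeta_1:=\gamma$ and $\zeta_{t+1}:=(1-w_t)\gamma+c_t(\chi_t+\zeta_t)$. We have $\partial\chi_t=-\sigma\chi_t$, and $1-w_t$, $z_t$, and $c_t$ sum to one. So (\ref{drec}) and (\ref{special}) give $\partial\xi_t=-\sigma\zeta_t+O(\log L)$.

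Let $\mathcal H(a):=-a\log a-(1-a)\log(1-a)$. Taking logarithms in (\ref{odds}) gives the identity
\[
\xi_{t+1}=(1-w_t)\log\tp-z_t\log\tq+c_t(\chi_t+\xi_t)+\mathcal H(w_t)-\mathcal H(z_t).
\]
With $F(a):=a\log\delta^2+\mathcal H(a)$, it follows that
\[
\xi_{t+1}-\zeta_{t+1}=c_t(\xi_t-\zeta_t)+F(1-w_t)-F(z_t)-z_t\log(\tq/\delta^2).
\]
We have $|F(a)|\le a|\log(a/\delta^2)|+a$. For $a\le CL^7\delta^2$ this is at most $Ca\log L+\delta^2/L$. Both $\log(\tq/\delta^2)$ and $\xi_1-\zeta_1$ are $O(\log L)$. By (\ref{hazard}),
\[
|\xi_t-\zeta_t|\le C\log L+\frac{2\delta^2}L\sum_{s=2}^tG_{s,t}.
\]
The short windows contribute $O(1)$ to the last term, and the long ones go into $\varrho_t$ by (\ref{long}).

It remains to bound $\sigma\omega_t|\xi_t|$. If $\xi_t\ge0$, it is at most $\pi_t$. If $\xi_t<0$, then $|\xi_t|\le L$ because $\pi_t\ge p\ge1/n$, and so $\sigma|\xi_t|\le(2-\kappa)|\xi_t|+1$. This is at most $T+1$ unless $o_t^{2-\kappa}<e^{-T}$. In that event $\pi_t^2\le e^{-T}o_t^\kappa$, and the term goes into $\varrho_t$ by (\ref{atyp}).
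\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_lower}]
Let $x:=c_0\log L$ and $\eta:=T/L$. Choose a maximal set of vectors $\delta\in[0,\infty)^d$ with $n^{-1/4}\le|\delta|\le n^{-1/8}$ such that any two of them satisfy
\begin{equation}\label{sep}
|\delta_1-\delta_2|^2\ge T\eta(\delta_1^2+\delta_2^2).
\end{equation}
Comparing volumes for the measure $|\delta|^{-d}d\delta$ shows that the set has at least $cL^{1+d/2}T^{-d}$ elements. Complete each $\delta$ to a parameter value by
\[
\lambda=(1+\eta)\delta^2/2,\qquad n\delta^2\beta^2=2\eta x,\qquad \mu=-\beta\delta,\qquad \Sigma=I .
\]
This defines $\mathcal A_n$. Note that $\eta x\to0$ and $\beta\le n^{-1/4}$.

For part (a), work under $\PP_\vt$. Chebyshev's inequality gives $|\bar Y|+|S-I|=O_p(n^{-1/2})$, so $\hat\ell_n^0=O_p(1)$. Let $k:=2+\eta/2$. Given $\FF_{t-1}$, the ratio $\Delta_t/\pi_t$ has mean zero, variance at most $\delta^2(1+C|\delta|)$, and third absolute moment $O(|\delta|^3)$. A Taylor expansion gives
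\[
\|\pi_t^+\|_k\le\big(1+(k-1)\delta^2/2+C|\delta|^3\big)\|\pi_t\|_k .
\]
By (\ref{filter}), $\|\pi_{t+1}\|_k\le p+(1-\eta\delta^2/5)\|\pi_t\|_k$, and therefore $\|\pi_t\|_k\le5\beta/\eta$. Since $\pi_t^3\le\pi_t^k$ and $\beta^{\eta/2}\le e^{-T/8}$,
\begin{equation}\label{mom}
\delta^2\sum_t\EE_\vt(\pi_t+\beta)^2\le L^2,\qquad \delta^2\sum_t\EE_\vt(\pi_t+\beta)^3\le L^3e^{-T/8}.
\end{equation}

We now use the second identity in (\ref{ident}). We have $\tau/\rho^2=(1+\eta)\delta^2(1+O(\delta^2))$ and
\[
Q=\delta^2(1+O(|\delta|))\sum_t\big(U_t^2+2\beta U_t+\beta^2+O(\pi_t^3)\big).
\]
The variance of $M_2$ is at most $C\delta^2\sum_t\EE_\vt(\pi_t+\beta)^4$. The first identity gives $\beta\delta^2\sum_tU_t=O_p(\beta L)$, and $U_{n+1}^2=O_p(\beta^2L^2)$. By (\ref{mom}), all error terms are $o_p(\eta)$. We are left with $\eta\delta^2\sum_tU_t^2=n\delta^2\beta^2+o_p(\eta)$, that is,
\begin{equation}\label{info}
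\delta^2\sum_tU_t^2=2x+o_p(1).
\end{equation}
The conditional density of $Y_t$ is $(1+h_t)\phi$, where $h_t(y)=U_t\delta'y+O(\delta^2(\pi_t+\beta)e^{C|y|})$. For $h\ge-1$ we have $(1+h)\log(1+h)=h+h^2/2+O(|h|^3)$ and $(1+h)\log^2(1+h)\le h^2$. So $\log(1+h_t(Y_t))$ has conditional mean $\delta^2U_t^2/2$ and conditional variance at most $\delta^2U_t^2$, both up to $O(|\delta|^3(\pi_t+\beta)^2)$. Part (a) follows from (\ref{mom}), (\ref{info}), and Chebyshev's inequality for the stopped martingale.

For part (b), take distinct $\vt_1,\vt_2\in\mathcal A_n$ with independent chains $X^{(1)},X^{(2)}$, and let $a:=\delta_1'\delta_2\ge0$. Then $na\beta_1\beta_2\le2\eta x$, and
\[
\EE_*e^{\ell_n(\vt_1)+\ell_n(\vt_2)}=\EE\exp\Big(a\sum_t(X^{(1)}_t-\beta_1)(X^{(2)}_t-\beta_2)\Big)\le e^{2\eta x}\,\EE\prod_t\big(1+(e^a-1)X^{(1)}_tX_t^{(2)}\big).
\]
Expand the product and use $\Pr(X_{t+j}=1|X_t=1)\le\beta+\rho^j$. The last expectation is at most $1+n\beta_1\beta_2(e^a-1)\sum_{i\ge0}\{(e^a-1)G\}^i$, where
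\[
G:=\sum_{j=1}^n(\beta_1+\rho_1^j)(\beta_2+\rho_2^j)\le n\beta_1\beta_2+\frac{\beta_1}{\lambda_2}+\frac{\beta_2}{\lambda_1}+\frac1{\lambda_1+\lambda_2}.
\]
By (\ref{sep}), $a/(\lambda_1+\lambda_2)\le1-T\eta$. Hence $(e^a-1)G\le1-T\eta+2\eta x+O(n^{-1/4})\le1-T\eta/2$, and
\[
\EE_*e^{\ell_n(\vt_1)+\ell_n(\vt_2)}\le e^{2\eta x}(1+Cx/T)=1+o(1).
\]
Choose $c_2\in(c_0,1+d/2-d\epsilon)$, and let $Z$ be the average over $\mathcal A_n$ of $e^{\ell_n(\vt)}\mathbb I\{\ell_n(\vt)\le c_2\log L\}$. Part (a) gives $\EE_*Z\to1$, and $\EE_*Z^2\le L^{c_2}/|\mathcal A_n|+1+o(1)\to1$. So $Z\to1$ in $L^2(\PP_*)$. The density of the mixture is at least $Z$ and has mean one, so it tends to one in $L^1(\PP_*)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_1}]
Let $\ell_n(\vt|x)$ be the log-likelihood given the path $x$. Let $Z_x$ be the maximum of $\ell_n(\vt|x)-\hat\ell_n^0$ over two unrestricted means and $\Sigma$. Constant paths have $Z_x=0$. For the other paths, with group means $\bar Y_0,\bar Y_1$ and $N_*:=N_0N_1/n$,
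\[
Z_x=-\frac n2\log(1-B_x),\qquad B_x:=\frac{N_*}n(\bar Y_1-\bar Y_0)'S^{-1}(\bar Y_1-\bar Y_0).
\]
Under $\PP_*$, $B_x$ has the Beta$(d/2,(n-d-1)/2)$ distribution, by the null distribution of Hotelling's two-sample statistic. Integrating its density gives
\[
\EE_*e^{Z_x/2}\le C,\qquad \EE_*[e^{Z_x};Z_x\le h]\le Ch^{d/2}e^{(d+3)h/n}.
\]
Let $k(x)-1$ be the smaller of the numbers of switches and non-switches in $x$. At most $4n^{k-1}$ paths have $k(x)=k$. So, with probability tending to one, $Z_x\le4k(x)L$ for all $x$. We work on the intersection of this event with $\GG$.

Suppose that $\delta^2\ge\lambda L^2$. Because $\theta\in\mathcal K$,
\[
\ell_n(\vt|x)-\hat\ell_n^0\le Z_x-\tfrac12N_*|\delta-\Sigma^{-1/2}(\bar Y_1-\bar Y_0)|^2\le CZ_x-N_*\delta^2/4 .
\]
This is negative unless $\lambda\min\{N_0,N_1\}\le C(k_0+k_1)/L$. For nonconstant $x$, define $W(x)$ as the supremum of $P_{p,q}(x)$ over the pairs $p\le q$ that satisfy one of the following:
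\begin{enumerate}
\item[(i)] $np\le T^{50}$;
\item[(ii)] $np>T^{50}$ and $\lambda\min\{N_0,N_1\}\le C(k_0+k_1)/L$;
\item[(iii)] $n(1-p)\le T^{50}$.
\end{enumerate}
The condition $n\tau\le T^{50}$ implies (i) or (iii). Hence $\sup_{\Theta_1}e^{\ell_n-\hat\ell_n^0}\le1+\sum_xW(x)e^{Z_x}$. By Markov's inequality, the lemma follows from
\begin{equation}\label{shtarkov}
\sum_xW(x)\,k(x)^{d/2}e^{Ck(x)L/n}\le T^CL .
\end{equation}

Let $\mathrm{Bin}(j;N,q)$ denote a binomial probability. At most $2\binom{N_0-1}{k_0-1}\binom{N_1-1}{k_1-1}$ paths share given values of $(k_0,k_1,N_1)$, and they are equally likely. By (\ref{path}), $|k_0-k_1|\le1$, and $p\le q$, their total probability is at most
\begin{equation}\label{class}
\frac{2k_1}{N_1}\,\mathrm{Bin}(k_1;N_1,q)\,\mathrm{Bin}(k_0-1;N_0-1,p).
\end{equation}
We use $\mathrm{Bin}(j;N,q)\le\min\{1,\ (Nq)^j/j!,\ 2^je^{-Nq/2}\}$ and $k(x)\le k_0+k_1$. Summing $1/N_1$ produces the factor $L$ in (\ref{shtarkov}).

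In case (i), the last factor in (\ref{class}) is at most $\min\{1,T^{50(k_0-1)}/(k_0-1)!\}$, so the sum over $k_0,k_1$ is at most $T^C$. In case (ii), the binomial factor belonging to the smaller of $N_0,N_1$ is at most $(C/L)^{\min\{k_0,k_1\}-1}$, and the other is at most $2^{\max\{k_0,k_1\}}e^{-np/5}$. The sum over $k_0,k_1$ is then $o(1)$. In case (iii), rounding $1-p$ and $1-q$ up to multiples of $1/n$ lowers $P_{p,q}(x)$ by at most a constant factor. There are $O(T^{100})$ rounded pairs, and under each of them $k(X)-1$ is stochastically smaller than a binomial variable with mean $T^{50}+1$. This case contributes at most $T^C$, and (\ref{shtarkov}) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_2}]
\emph{Step 1: localization.} Let $v:=\Sigma^{1/2}\delta=|v|a$ with $|a|=1$, $m:=\mu+\beta v$, and $\omega:=\beta(1-\beta)$. On $\Theta_2$ we have $|v|\le C\sqrt\tau/T$ and $n\tau\ge T^{50}$. For each path, the likelihood is a decreasing function of the $\Sigma^{-1}$-distance from $m$ to a point of the segment $\bar Y+[-1,1]v$. Projecting $m$ on this segment cannot lower $\ell_n$, so on $\GG$ we may assume $|m|\le C\sqrt\tau/T$. On $\GG$ we also have
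\[
\ell_n(\vt)\le\ell_n^0(m,\Sigma)+Cn|v|\le-cn|\Sigma-I|^2+Cn/T .
\]
It therefore suffices to consider $|z|\le CT^{-1/2}$, where
\[
z:=(s,\ m/\sqrt\tau,\ \Sigma-I),\qquad s:=|v|/\sqrt\tau .
\]
We use the coordinates $(z,\beta,a,\operatorname{artanh}\rho)$ and write $\nabla$ for the gradient in them. Note that $|\operatorname{artanh}\rho|\le L$ and $|\nabla\rho|=\tau$.

\emph{Step 2: the rescaled filter.} By (\ref{filter}), $U_t=\omega\rho sV_t$, where $V_1=0$ and
\begin{equation}\label{Vrec}
V_{t+1}=\rho V_t+\sqrt\tau B_t\psi_t,\qquad \psi_t:=\frac{e^{g_t}-1}{|v|(1-\pi_t+\pi_te^{g_t})}.
\end{equation}
Here $B_t=\omega_t/\omega$ is the positive part of $(1+(1-\beta)\rho sV_t)(1-\beta\rho sV_t)$, and $\pi_t=\beta+\omega\rho sV_t$. We set $B_t\psi_t:=0$ when $B_t=0$. Then (\ref{Vrec}) defines a locally Lipschitz function for all $\beta\in[0,1/2]$ and $|\rho|<1$, whether or not they come from a transition matrix, and it extends to $s=0$. A Taylor expansion gives $\psi_t=a'\Sigma^{-1}Y_t+\sqrt\tau\tilde\psi_t$, where $\tilde\psi_t$ and its partial derivatives in the coordinates and in $\pi_t\in[0,1]$ are bounded by $Ce^{C|Y_t|}$. Moreover,
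\[
B_t\le2(1+s|V_t|),\qquad |\nabla B_t|+B_t|\nabla\pi_t|\le C(s|\nabla V_t|+1+V_t^2).
\]
Suppose that $v_1=0$ and $v_{t+1}=\rho v_t+\sqrt\tau D_t+\tau D_t^*$, with martingale differences $D_t$. Burkholder's inequality gives $\max_t\|v_t\|_k\le C\max_t(\|D_t\|_k+\|D_t^*\|_k)$. Under $\PP_*$, both $V_t$ and $\nabla V_t$ satisfy recursions of this form, and the terms containing $s|V_t|$ or $s|\nabla V_t|$ can be absorbed when $s$ is small. So for each $k$ there is a constant $z_k>0$ such that $\|V_t\|_k+\|\nabla V_t\|_k\le C$ on $|z|\le z_k$.

The conditional density ratio of $Y_t$ is $1+h(Y_t)+\zeta F_t$, where
\[
h:=\frac{(1-\beta)f_0+\beta f_1}{\phi}-1,\qquad \zeta:=\omega\rho s|v|,\qquad F_t:=V_t\,\frac{(f_1-f_0)(Y_t)}{|v|\phi(Y_t)} .
\]
We have $|\zeta|\le C/T^2$, and $F_t$ and $\nabla F_t$ are martingale differences under $\PP_*$. After decreasing $z_k$, the fields $F_t$ and $n^{-1/2}\sum_tF_t$ and their gradients are bounded in $L^k$ on $|z|\le z_k$. This region is covered by $O(L)$ coordinate cubes of fixed size. By Morrey's inequality with $k$ large, the maximum over the cubes of the $1/2$-H\"older norm of each field has $L^k$ norm at most $CL^{1/k}\le CT^{1/20}$.

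Move each point with $|z|\le CT^{-1/2}$ to $z=0$, and round $(a,\operatorname{artanh}\rho)$ to a net of mesh $1/T$ with $O(T^dL)$ points. At a net point, $F_t$ equals
\[
F_t^0:=\sqrt\tau\sum_{i<t}\rho^{t-i-1}(a'Y_i)(a'Y_t).
\]
The H\"older bound shows that, uniformly,
\begin{equation}\label{net}
n^{-1/2}\Big|\sum_t(F_t-F_t^0)\Big|+n^{-1}\sum_t|F_t-F_t^0|^3=o_p(1),\qquad n^{-1}\sum_t|F_t|^3=O_p(T).
\end{equation}

\emph{Step 3: the quadratic bound.} At a net point, consider $n^{-1}\sum_t(F_t^0)^2-1$ and $n^{-1}\sum_tP(Y_t)F_t^0$ for a fixed polynomial $P$. These are Gaussian polynomials of bounded degree. Their second moments are $O(1/(n\tau))=O(T^{-50})$, because the covariances of the summands at lag $j\ge1$ are $O(|\rho|^{j-1})$. By hypercontractivity they are $o_p(1)$ uniformly over the net.

The variable $N:=n^{-1/2}\sum_tF_t^0$ is a centered Gaussian quadratic form with variance at most one and operator norm at most $2/\sqrt{n\tau}$. Diagonalizing it gives $\log\EE_*e^{yN}\le(1+o(1))y^2/2$ for $|y|\le T$. Hence the maximum of $N^2/2$ over the net is at most $\log L+(d+1)\log T$ with probability tending to one.

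Lemma \ref{lem_hermite} writes $h$ as a polynomial $h^*$ with $\|h^*\|_2\asymp A\to0$, plus a Hermite series with coefficients $o(A)8^{-|j|/2}$. Since $\|H_j\|_3\le2^{|j|/2}\sqrt{j!}$, it follows that, uniformly,
\[
n^{-1/2}\sum_th(Y_t)=O_p(A),\qquad n^{-1}\sum_t|(h-h^*)(Y_t)|^3=o_p(A^3).
\]
Combine these facts with (\ref{net}) and $\log(1+y)\le y-y^2/2+|y|^3/3$ to obtain
\[
\ell_n(\vt)\le\sqrt n\big\{O_p(A)+|\zeta|(|N|+o_p(1))\big\}-\frac n2(1-o_p(1))(\|h^*\|_2^2+\zeta^2).
\]
Maximizing over $A$ and $\zeta$ gives $\ell_n(\vt)\le O_p(1)+(1+o_p(1))N^2/2$ uniformly. Since $\hat\ell_n^0\ge0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_3}]
Let $\Phi(\vt):=\min\{\ell_n(\vt),\ \ell_n(\vt)-\ell_n^0(\theta)\}$, which is at least $\ell_n(\vt)-\hat\ell_n^0$. Let $r:=\dim\vt+1$ and $x:=(1+d/2)\log L+C_3\log T$, with $C_3$ chosen at the end. A \emph{cell} is a rectangle in some coordinates, and $\nabla$ is the gradient after the cell is rescaled to the unit cube. By Lemma \ref{lem_max}, the $\PP_*$-probability that $\GG$ occurs and $\Phi$ reaches $x$ on a cell is at most $C$ times the essential supremum over the cell of
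\[
I(\vt):=\EE_*[1+|\nabla\Phi|^r;\ \GG,\ \Phi>x-1].
\]
On $\{\Phi>x-1\}$ we have $d\PP_*=d\nu_\vt\le e^{1-x}d\PP_\vt$. All our cells have sides at most one in $\sqrt n\theta$, so $|\nabla\Phi|\le|\nabla\ell_n|+C(T+\sqrt R)$ on $\GG$.

\emph{Step 1: removing the irrelevant parameter values.} Cover $\Theta_3$ with \emph{small cells}, which have sides $1/L$ in $(\sqrt n\theta,\log\tp,\log\tq)$ and sides of order $|\delta|/L$ in $\delta$. They lie in $\Theta_3^+$. There are at most $n^C$ of them, and at most $L^C$ of them meet $\{R\le L^6\}$. Put $\Gamma_0:=R+n\delta^2\beta^2\le\Gamma$.

Suppose that $\Gamma_0>L^6$, or that $\vt\in\Theta_K$ and $K>L^{20}$. Then Lemmas \ref{lem_gamma}, \ref{lem_K}, and \ref{lem_score}(a) and the Cauchy--Schwarz inequality give $I(\vt)=O(n^{-\infty})$.

If $\Gamma_0\le L^6$, we claim that
\begin{equation}\label{crude}
\int_\GG|\nabla\Phi|^{2r}d\nu_\vt\le L^C .
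\end{equation}
For $\beta>1/3$ we have $n\delta^2\le9L^6$, and Lemma \ref{lem_score}(a) applies. For $\beta\le1/3$ we have $p^2=\beta^2\lambda^2\le CT^2L^6/n$, so $p\le n^{-1/3}$. If moreover $1-q\le a_0$, Lemma \ref{lem_score}(c) applies. Otherwise $\vt\in\Theta_K$, and Lemma \ref{lem_deriv}(a) gives $\Xi\le L^C\Gamma$ on $\GG$, with $\Xi$ as in Lemma \ref{lem_score}(b). We use Lemma \ref{lem_score}(b) on $\{\Gamma\le L^6\}$, and Lemmas \ref{lem_gamma} and \ref{lem_score}(a) on its complement. This proves (\ref{crude}). Together with Lemma \ref{lem_gamma}, it gives $I(\vt)=O(L^{-\infty})$ when $T^9<\Gamma_0\le L^6$.

If $\Gamma_0\le T^9$, then $\beta\le CT^{-19}$ because $n\delta^2\ge cT^{47}$. Suppose in addition that $1-q>a_0$, so that $\vt\in\Theta_K$, and that $K\le1$. Let $E:=\{\delta^2\sum_t\pi_t^2\le\sqrt K\}$. Lemma \ref{lem_deriv}(b) gives $\PP_*(\GG\cap E^c)\le L^C\sqrt K$. Under $\PP_\vt$, the increments of $\ell_n(\vt)-\ell_n^0(\theta)$ in (\ref{filter}) have conditional first and second moments in $[0,C\delta^2\pi_t^2]$. Stopping and Chebyshev's inequality give $\PP_\vt(E\cap\{\Phi>1\})\le C\sqrt K$. By (\ref{crude}), $I(\vt)\le L^CK^{1/4}$.

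For a large constant $C_2$, call $\vt$ \emph{critical} if $\Gamma_0\le T^9$ and either $1-q\le a_0$ or $L^{-C_2}\le K\le L^{20}$. Summing the bounds above shows that, with probability tending to one, $\Phi<x$ on every small cell without a critical point. Where $K$ is defined, $\log K$ varies by $O(1)$ on a small cell. It remains to treat the points of $\Theta_3$ with $\Gamma_0\le2T^9$ that satisfy
\[
\text{(A)}\quad 1-q\le2a_0\qquad\text{or}\qquad\text{(B)}\quad 1-q>2a_0\ \text{ and }\ |\log K|\le C\log L .
\]

\emph{Step 2: case (A).} Here $|\delta|\ge c/T$. Use cells with sides of order one in $(\sqrt n\theta,\log p)$, sides of order $|\delta|$ in $\delta$, and the single interval $[1-2a_0,1-n^{-2}]$ in $q$. At most $T^CL$ cells are needed. On them $R+n\delta^2p^2\le CT^9$, so Lemma \ref{lem_score}(a)(c) gives $I(\vt)\le T^Ce^{-x}$.

\emph{Step 3: case (B).} Use cells with sides $1/T$ in $(\sqrt n\theta,\log K)$, sides of order $|u|/(T\sqrt L)$ in $u$, and a side of order $\kappa\sigma/T$ in $\kappa$. We have $n^{-1/2}\le|u|\le CT^2$, and $\int d\kappa/(\kappa\sigma)=O(\log L)$ over $cL^{-2}\le\kappa-1\le CT^2$. So at most $T^CL^{1+d/2}$ cells are needed.

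We check that such a cell lies in $\Theta_K$. Across the cell, $|\delta|$, $b$, $\bk$, and $1-1/\bk$ change by factors $1+O(1/T)$. By (\ref{coords}) and
\[
\log(n\tp)=(\log K)/\bk+(1-1/\bk)\log(n\delta^2),
\]
each of $\gamma$ and $\log(n\tp)$ changes by at most $C/T$ times the sum of its absolute value and $\log L$. At a point of case (B), $np>T^{50}$, $\beta\le CT^{-19}$, $p\le n^{-1/3}$, and $\gamma=\log\beta+O(\log L)$. Throughout the cell we therefore have $np\ge T^{49}$, $p/b=o(1)$, and $p\le n^{-1/4}$. From $1-q=e^{-b}(1-p)$, the quantities $\lambda$, $\tau$, and $1-q$ change by factors $1+o(1)$. Thus the cell lies in $\Theta_K$, and on it $R\le T^{10}$ and $K\le L^C$.

Lemmas \ref{lem_gamma} and \ref{lem_deriv}(b) and Markov's inequality give, for each normalized derivative,
\[
\nu_\vt(\GG,\ \Xi>T^{14})\le\nu_\vt(\Gamma>T^9)+L^CKe^{-cT}=O(L^{-\infty}).
\]
The proof of (\ref{crude}) applies to these derivatives too. So the event that $\Xi>T^{14}$ for one of them contributes $O(L^{-\infty})$ to $I(\vt)$. On its complement we change measure to $\PP_\vt$ and use Lemma \ref{lem_score}(a)(b). This gives $I(\vt)\le T^Ce^{-x}+O(L^{-\infty})$.

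Summing over the cells of Steps 2 and 3, we obtain $\PP_*(\sup_{\Theta_3}\Phi\ge x)\le T^CL^{1+d/2}e^{-x}+o(1)$. This tends to zero for a large $C_3$ that does not depend on $\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_null}]
By invariance we may work under $\PP_*$. Lemmas \ref{lem_reduce} and \ref{lem_1}--\ref{lem_3} give $LR_n\le(d+2+C\epsilon)\log L$ with probability tending to one. By Lemma \ref{lem_lower}(a), the event $LR_n\ge2(c_0-\epsilon)\log L$ has probability tending to one under the mixture, and hence under $\PP_*$ by Lemma \ref{lem_lower}(b). Let $\epsilon\to0$ and $c_0\to1+d/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_power}]
For part (b), apply Lemma \ref{lem_lower} with $\epsilon$ small and $c_0>c_1$. The average power of $\psi_n$ over $\mathcal A_n$ is at most $\alpha+o(1)$. Let $\vt_n$ minimize the power over $\mathcal A_n$. The test that rejects when $\ell_n(\vt_n)-\hat\ell_n^0\ge c_1\log L$ has level $L^{-c_1}$ by Markov's inequality, and its power at $\vt_n$ tends to one.

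For part (a), take $c_2\in(1+d/2,c_1)$ and let $E:=\{LR_n\le2c_2\log L\}$. By Proposition \ref{prop_null}, $\varphi_n$ rejects on $E^c$ for large $n$. It suffices to show that $\EE_\vt[\psi_n;E]\to0$ for every sequence $\vt=\vt_n$ and all tests $\psi_n$ of level $L^{-c_1}$. We may assume $p\le q$ and $\theta=\theta^*$, and we may pass to subsequences.

For $\theta_0$ in a compact set, let $N(\theta_0)$ be the event that $|(\bar Y,S)-\theta_0|\le T/\sqrt n$. On this event, $\hat\ell_n^0$ exceeds the maximum of $\ell_n^0$ over a grid of mesh $n^{-1/2}$ with $T^C$ points by at most a constant. Since $\ell_n(\vt)\le\hat\ell_n^0+c_2\log L$ on $E$, for small $\epsilon$ we have
\begin{equation}\label{local}
\EE_\vt[\psi_n;E\cap N(\theta_0)]\le T^CL^{c_2-c_1}\to0 .
\end{equation}

Suppose that $\beta\delta^2\le T\lambda$. The average of the $X_t$ has variance at most $2\beta/(n\lambda)$. So $\PP_\vt(N(\theta_0))\to1$ when $\theta_0$ consists of the mean and covariance of $Y_t$, and (\ref{local}) completes the proof.

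Suppose instead that $\beta\delta^2>T\lambda$. Samples with a constant path are covered by (\ref{local}) with $\theta_0=(0,I)$ and $\theta_0=(\delta,I)$. The path is nonconstant with probability at most $2np$, so we may assume $np\ge c$. We show that $E$ and a nonconstant path occur together with probability tending to zero.

The probability that $0<\min\{N_0,N_1\}<an\beta$ is at most $Ca+o(1)$ for small $a>0$. If $np\to\infty$, this follows from Chebyshev's inequality. If $np$ is bounded, the event requires a run shorter than $an\beta$, and the expected number of such runs is at most $(4p+2np\lambda)an\beta\le Ca$. So we may assume $N_*\ge an\beta/2$, and then $N_*\delta^2\ge caT\to\infty$.

Given the path, $\bar Y_1-\bar Y_0=\delta+O_p(N_*^{-1/2})$. The statistic $Z_X$ in the proof of Lemma \ref{lem_1} is therefore at least $cN_*\delta^2$ with probability tending to one. The maximized two-sample log-likelihood exceeds $\ell_n(\vt|X)$ by $O_p(1)$. Hence
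\begin{equation}\label{complete}
\ell_n(\vt|X)-\hat\ell_n^0\ge ca\,n\beta\delta^2-O_p(1).
\end{equation}
The positive part of $\ell_n(\vt|X)-\ell_n(\vt)$ has expectation at most one plus the mutual information between the path and the sample. To bound the latter, let $X^\circ$ be the path that is constant on blocks of length $B:=\lceil1/\delta^2\rceil$ and agrees with $X$ at the start of each block. The mutual information is at most the entropy of $X^\circ$ plus $(\delta^2/2)\EE\,\#\{t:X_t\ne X_t^\circ\}$. With the binary entropy $\mathcal H$, this is at most
\[
\log2+(n/B)\mathcal H(2pB)+np\le Cnp\log(\delta^2/p).
\]
Now $\delta^2/p\le(\delta^2/\lambda)^2$, $n\beta\delta^2=np\,\delta^2/\lambda$, and $\delta^2/\lambda\to\infty$. So this bound is $o(n\beta\delta^2)$. By (\ref{complete}), $LR_n\ge ca\,n\beta\delta^2\ge caT$ except with probability $o(1)$, and this excludes $E$. Letting $a\to0$ completes the proof.
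\end{proof}

\section{Auxiliary results}

We use four standard inequalities. In the first two, $M=\sum_tD_t$ is a martingale with predictable variation $\langle M\rangle$.
\begin{itemize}
\item \emph{Freedman (1975).} If $|D_t|\le B$, then $\Pr(|M|\ge a,\ \langle M\rangle\le y)\le2\exp\{-a^2/(2y+2Ba)\}$.
\item \emph{Burkholder (1973).} For $k\ge2$, $\EE|M|^k\le C_k(\EE\langle M\rangle^{k/2}+\sum_t\EE|D_t|^k)$. In particular, $\|M\|_k^2\le C_k\sum_t\|D_t\|_k^2$.
\item \emph{Morrey's inequality} (Adams and Fournier, 2003). If $f$ is Lipschitz on $[0,1]^m$ and $r>m$, then its supremum norm and its H\"older seminorm of order $1-m/r$ are at most $C(\int|f|^r+|\nabla f|^r)^{1/r}$.
\item \emph{Hypercontractivity} (Janson, 1997, Chapter 5). A polynomial $P$ of degree at most $j$ in Gaussian variables satisfies $\|P\|_k\le(k-1)^{j/2}\|P\|_2$ for $k\ge2$.
\end{itemize}

Bounding a likelihood field through moments of its increments goes back to Ibragimov and Has'minskii (1981). We need the following localized form.

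\begin{lemma}\label{lem_max}
Let $F$ be a random Lipschitz function on $[0,1]^m$, let $r>m$, and let $\GG$ be an event. Then
\[
\Pr(\GG,\ \sup F\ge x)\le C\int_{[0,1]^m}\EE[1+|\nabla F(z)|^r;\ \GG,\ F(z)>x-1]\,dz .
\]
\end{lemma}

\begin{proof}
Apply Morrey's inequality to $\min\{1,\max\{F-x+1,0\}\}$, raise it to the power $r$, and take expectations over $\GG$.
\end{proof}

The next lemma bounds the score under the alternative.

\begin{lemma}\label{lem_score}
Let $\theta$ lie in a compact set, let $|\delta|\le2\bar\delta$, $k\ge2$, and $r=\dim\vt+1$, and let $\partial$ be a directional derivative with $\theta$ fixed. All moments are under $\PP_\vt$.

(a) The derivatives of $\ell_n$ with respect to $\sqrt n\theta$ are bounded in $L^k$. If $\vt\in\Theta_3^+$, then
\[
\|\partial\ell_n\|_k\le CT\sqrt{n\delta^2}\,\big(|\partial\delta|/|\delta|+|\partial\log\tp|+|\partial\log\tq|\big).
\]

(b) Let $|\partial\delta|\le C|\delta|$ and $\Xi:=\delta^2\sum_t(\pi_t^2+(\partial\pi_t)^2)$. Then $\EE_\vt[|\partial\ell_n|^k;\Xi\le y]\le Cy^{k/2}$ and $\EE_\vt|\partial\ell_n|^k\le C\,\EE_\vt\Xi^{k/2}$.

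(c) There is $a_0\in(0,1/4)$, depending only on $d$ and $\bar\delta$, such that $\|\partial\ell_n\|_{2r}\le C\sqrt{n\delta^2p^2}$ whenever $\max\{p,1-q\}\le2a_0$ and $|\partial\delta|/|\delta|+|\partial p|/p+|\partial q|\le C$.
\end{lemma}

\begin{proof}
The score is the conditional expectation of the complete-data score given the sample (Louis, 1982). For part (a) it therefore suffices to bound the complete-data score. Its $\theta$ and $\delta$ components are sums of $n$ martingale differences with bounded moments. Apart from a bounded initial term, its $\log\tp$ and $\log\tq$ components are martingales with bounded increments and predictable variation at most $n\max\{p(1-p),q(1-q)\}\le n\tau\le2T^2n\delta^2$. Burkholder's inequality gives (a).

By (\ref{filter}), $\partial\ell_n$ is the sum of the martingale differences
\[
\frac{(e^{g_t}-1)\,\partial\pi_t}{1-\pi_t+\pi_te^{g_t}}+\pi_t^+(e_t-\delta)'\partial\delta .
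\]
Their conditional $L^k$ norms are at most $C|\delta|(\pi_t+|\partial\pi_t|)$, which is $\FF_{t-1}$-measurable. Burkholder's inequality gives the second bound in (b). Applied to the martingale stopped just before the partial sums of $\Xi$ exceed $y$, it gives the first.

In part (c), $|\rho|\le2a_0$ and $\pi_1+|\partial\pi_1|\le Cp$. By (\ref{filter}),
\[
\pi_t^+\le e^{|g_t|}\pi_t,\qquad |\partial\pi_t^+|\le e^{|g_t|}(|\partial\pi_t|+\pi_t|\partial g_t|).
\]
Also $|g_t|+|\partial g_t|\le C(1+|\ve_t|)$, and $\ve_t$ is independent of $\FF_{t-1}$. For small $a_0$ this gives $\|\pi_{t+1}\|_{2r}\le p+\|\pi_t\|_{2r}/2$, and then $\|\partial\pi_{t+1}\|_{2r}\le Cp+\|\partial\pi_t\|_{2r}/2$. Both norms are therefore $O(p)$, and (b) applies.
\end{proof}

The last lemma expands the marginal density. Let $H_j$, $j\in\{0,1,\ldots\}^d$, be the Hermite polynomials, defined by $\sum_jH_j(y)w^j/j!=e^{w'y-w'w/2}$.

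\begin{lemma}\label{lem_hermite}
Let $f$ be the density of $m+(X-\beta)v+\Sigma^{1/2}\ve$, where $X$ is Bernoulli with mean $\beta\le1/2$ and independent of $\ve\sim N(0,I)$. Let $\omega:=\beta(1-\beta)$, $k_3:=\omega(1-2\beta)$, $k_4:=\omega(1-6\omega)$, $\Omega:=\Sigma+\omega vv'-I$, and
\[
A:=|m|+|\Omega|+|k_3||v|^3+|k_4||v|^4 .
\]
As $|m|+|\Sigma-I|+|v|\to0$, uniformly in $\beta$,
\[
f/\phi-1=h^*+\sum_{j\ne0}a_jH_j/\sqrt{j!},\qquad |a_j|\le o(A)\,8^{-|j|/2},
\]
where $h^*$ is a polynomial of degree at most four that has mean zero and $\|h^*\|_2\asymp A$ under $\phi$.
\end{lemma}

\begin{proof}
The coefficient of $H_j$ in $f/\phi$ is the coefficient of $w^j$ in the entire function
\[
M(w)=e^{m'w+w'\Omega w/2}B(v'w),\qquad B(z):=e^{-\omega z^2/2}\,\EE e^{(X-\beta)z}.
\]
We have $B=1$ at $\beta=0$, and differentiating in $\beta$ gives $|B(z)-1|\le C\beta e^{|z|^2}$ for complex $z$. Hence
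\[
B(z)=1+k_3z^3/6+k_4z^4/24+O(\beta|z|^5e^{|z|^2}).
\]
Let $P(w):=m'w+w'\Omega w/2+k_3(v'w)^3/6+k_4(v'w)^4/24$, and let $h^*$ be the polynomial whose Hermite coefficients are the coefficients of $P$. Then $\|h^*\|_2\asymp A$. Because $|k_3|+|k_4|\ge c\beta$, we have $\beta|v|^4\le CA$. It follows that
\[
|M(w)-1-P(w)|\le o(A)\,e^{|w|^2/(16e)}\qquad\text{for all }w\in\mathbb C^d .
\]
Cauchy's estimate on the polydisc with radii $(8ej_i)^{1/2}$ bounds the coefficient of $w^j$ in $M-1-P$ by $o(A)\prod_i(8j_i)^{-j_i/2}\le o(A)8^{-|j|/2}/\sqrt{j!}$.
\end{proof}

\end{appendices}

\section*{References}
\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{2pt}

\hspace{-1.5em}Adams, R. A. and Fournier, J. J. F. (2003), \emph{Sobolev Spaces}, 2nd ed., Academic Press.

Burkholder, D. L. (1973), ``Distribution Function Inequalities for Martingales,'' \emph{Annals of Probability}, 1, 19--42.

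Carrasco, M., Hu, L., and Ploberger, W. (2014), ``Optimal Test for Markov Switching Parameters,'' \emph{Econometrica}, 82, 765--784.

Chambaz, A., Garivier, A., and Gassiat, E. (2009), ``A Minimum Description Length Approach to Hidden Markov Models with Poisson and Gaussian Emissions. Application to Order Identification,'' \emph{Journal of Statistical Planning and Inference}, 139, 962--977.

Cho, J. S. and White, H. (2007), ``Testing for Regime Switching,'' \emph{Econometrica}, 75, 1671--1720.

Darling, D. A. and Erd\H{o}s, P. (1956), ``A Limit Theorem for the Maximum of Normalized Sums of Independent Random Variables,'' \emph{Duke Mathematical Journal}, 23, 143--155.

Douc, R., Moulines, \'E., and Ryd\'en, T. (2004), ``Asymptotic Properties of the Maximum Likelihood Estimator in Autoregressive Models with Markov Regime,'' \emph{Annals of Statistics}, 32, 2254--2304.

Dufour, J.-M. and Luger, R. (2017), ``Identification-Robust Moment-Based Tests for Markov Switching in Autoregressive Models,'' \emph{Econometric Reviews}, 36, 713--727.

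Freedman, D. A. (1975), ``On Tail Probabilities for Martingales,'' \emph{Annals of Probability}, 3, 100--118.

Garcia, R. (1998), ``Asymptotic Null Distribution of the Likelihood Ratio Test in Markov Switching Models,'' \emph{International Economic Review}, 39, 763--788.

Gassiat, E. and Boucheron, S. (2003), ``Optimal Error Exponents in Hidden Markov Models Order Estimation,'' \emph{IEEE Transactions on Information Theory}, 49, 964--980.

Gassiat, E. and Keribin, C. (2000), ``The Likelihood Ratio Test for the Number of Components in a Mixture with Markov Regime,'' \emph{ESAIM: Probability and Statistics}, 4, 25--52.

Hamilton, J. D. (1989), ``A New Approach to the Economic Analysis of Nonstationary Time Series and the Business Cycle,'' \emph{Econometrica}, 57, 357--384.

Hannan, E. J. and Quinn, B. G. (1979), ``The Determination of the Order of an Autoregression,'' \emph{Journal of the Royal Statistical Society, Series B}, 41, 190--195.

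Hansen, B. E. (1992), ``The Likelihood Ratio Test under Nonstandard Conditions: Testing the Markov Switching Model of GNP,'' \emph{Journal of Applied Econometrics}, 7, S61--S82.

Hartigan, J. A. (1985), ``A Failure of Likelihood Asymptotics for Normal Mixtures,'' in \emph{Proceedings of the Berkeley Conference in Honor of Jerzy Neyman and Jack Kiefer}, Vol. II, 807--810.

Horv\'ath, L. (1993), ``The Maximum Likelihood Method for Testing Changes in the Parameters of Normal Observations,'' \emph{Annals of Statistics}, 21, 671--680.

Ibragimov, I. A. and Has'minskii, R. Z. (1981), \emph{Statistical Estimation: Asymptotic Theory}, Springer.

Ingster, Yu. I. and Suslina, I. A. (2003), \emph{Nonparametric Goodness-of-Fit Testing under Gaussian Models}, Springer.

Janson, S. (1997), \emph{Gaussian Hilbert Spaces}, Cambridge University Press.

Kasahara, H. and Shimotsu, K. (2018), ``Testing the Number of Regimes in Markov Regime Switching Models,'' arXiv:1801.06862.

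Kasahara, H. and Shimotsu, K. (2019), ``Asymptotic Properties of the Maximum Likelihood Estimator in Regime Switching Econometric Models,'' \emph{Journal of Econometrics}, 208, 442--467.

Kesten, H. (1973), ``Random Difference Equations and Renewal Theory for Products of Random Matrices,'' \emph{Acta Mathematica}, 131, 207--248.

Liu, X. and Shao, Y. (2004), ``Asymptotics for the Likelihood Ratio Test in a Two-Component Normal Mixture Model,'' \emph{Journal of Statistical Planning and Inference}, 123, 61--81.

Louis, T. A. (1982), ``Finding the Observed Information Matrix When Using the EM Algorithm,'' \emph{Journal of the Royal Statistical Society, Series B}, 44, 226--233.

Qu, Z. and Zhuo, F. (2021), ``Likelihood Ratio-Based Tests for Markov Regime Switching,'' \emph{Review of Economic Studies}, 88, 937--968.

Shtarkov, Yu. M. (1987), ``Universal Sequential Coding of Single Messages,'' \emph{Problems of Information Transmission}, 23, 175--186.

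Spokoiny, V. G. (1996), ``Adaptive Hypothesis Testing Using Wavelets,'' \emph{Annals of Statistics}, 24, 2477--2498.

\endgroup

\end{document}
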